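\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pg}{\mathbb{P}^{\mathrm{game}}}
\newcommand{\Pm}{\mathbb{P}^{\mathrm{meas}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Prequential probability without capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Vovk proved that, when binary outcomes are being forecast,
  every analytic event has the same game-theoretic and measure-theoretic
  upper probability.
  His proof and its later versions rest on Choquet's capacitability theorem.
  This article gives a short direct proof,
  which uses no capacities, no compactness, and no martingale convergence.
  A forecasting system that nearly attains the game-theoretic probability
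  of the event is built in stages,
  each stage fixing one more coordinate of a witness for membership in the event.
  The same proof works for countable outcome spaces.
\end{abstract}

\section{Background}

In Dawid's prequential approach \cite{dawid},
a probability forecaster is judged by the record of the following game.

\bigskip
\noindent\textsc{Forecasting protocol}

\smallskip
\noindent In each round $n=1,2,\ldots$:\\
\hspace*{2em}Forecaster states a probability $p_n\in[0,1]$ for the outcome $1$;\\
\hspace*{2em}Reality then reveals the outcome $y_n\in\{0,1\}$.
\bigskip

\noindent
A test of Forecaster is a set $E$ of records $(p_1,y_1,p_2,y_2,\ldots)$
that we agree in advance to regard as discrediting him.
For instance, $E$ may consist of the records
in which the average of $y_1-p_1,\ldots,y_n-p_n$ fails to converge to zero.

Such a test is convincing only if $E$ is small,
and there are two ways to say how small it is.
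We can ask how much money a gambler, betting at Forecaster's odds and never going into debt,
needs in order to have one unit whenever $E$ happens.
This gives the game-theoretic probability of $E$ \cite{ville,dawidvovk,sv2001}.
Or we can ask how likely Forecaster can make $E$
when each outcome is really drawn with the probability he states.
This gives the measure-theoretic probability of $E$.
Vovk \cite{vovk} showed that the two numbers are equal for every analytic $E$,
and hence for every Borel $E$.

\section{This article}

Our purpose is to prove Vovk's theorem more simply.
Sections \ref{sec:game} and \ref{sec:measure} contain the definitions.
Section \ref{sec:result} states the theorem and recalls the proof of its easy half.
The new argument is in Section \ref{sec:proof},
and Section \ref{sec:countable} applies it to countable outcome spaces.

For a fixed forecasting strategy the theorem goes back to Ville \cite{ville}
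(see also \cite{sv2001}, Proposition 8.13),
and for open sets it is due to Vovk and Shen \cite{vovkshen}.
The general proof in \cite{vovk} first settles the compact sets,
by backward induction, upper semicontinuity, and a limit of forecasting systems.
It then shows that both probabilities are capacities,
which requires the game-theoretic L\'evy zero-one law \cite{svt},
and finally applies Choquet's theorem \cite{choquet}.
The versions for upper expectations with finite outcome spaces
by Shafer and Vovk (\cite{sv2019}, Theorem 9.7)
and by T'Joens and De Bock \cite{tjoens}
also rely on capacitability.
Frongillo \cite{frongillo} treats general outcome spaces with a finite horizon.

The closest result outside this literature is the earlier capacitability theorem
of Maitra, Purves, and Sudderth \cite{mps}
(see also \cite{ms}, Chapter 6).
It says that, in a measurable gambling house,
the optimal probability of an analytic set is the infimum
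of the optimal probabilities of its supersets $\{\tau<\infty\}$,
where $\tau$ is a Borel stopping time.
For Borel sets, approximation results of this kind also follow
from Martin's work on Blackwell games \cite{martin},
which depends on Borel determinacy.
None of these results is used below.

Our proof starts from the following observation.
Choquet's argument repeatedly splits a set into countably many pieces
and keeps finitely many that carry almost all of its capacity.
This is why it needs continuity along increasing unions,
and why it ends with a compact set that must be treated separately.
Forecaster, however, need not choose among the pieces in advance.
He can play until a \emph{single} piece has conditional probability close to one,
and choose that piece (Lemma \ref{lem:stage}).
For this, countable subadditivity and a weak zero-one law are enough.

The ingredients have known sources.
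Lemma \ref{lem:reach} is essentially the open case of \cite{vovkshen},
proved by the value-function argument of Dubins and Savage \cite{ds}.
Lemma \ref{lem:zero} is a weak form of the zero-one law of \cite{svt}.
The idea of restarting the gambler comes from there,
although one restart suffices for us.
Producing a witness coordinate by coordinate during play
is the device known as unfolding
(\cite{kechris}, Section 21; see \cite{crone} for a fixed measure),
and joining strategies at stopping times is standard in gambling theory.
The contribution of this article is to combine these devices,
through Lemma \ref{lem:stage}, into a proof that needs nothing else.

\subsection*{Some notation and definitions}

We mostly keep the notation of \cite{vovk}.
Put $\N:=\{1,2,\ldots\}$, $\Omega:=\{0,1\}^{\infty}$,
and $\Pi:=([0,1]\times\{0,1\})^{\infty}$.
The spaces $\Omega$, $\Pi$, and $\N^{\infty}$ carry their product topologies.
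We write $\Omega^{\diamond}$ and $\Pi^{\diamond}$
for the corresponding sets of finite sequences,
and $\Lambda$ for the empty sequence.
Elements of $\Pi$ are \emph{paths},
subsets of $\Pi$ are \emph{events},
and elements of $\Pi^{\diamond}$ are \emph{situations}.
The situation after $n$ rounds of a path $\pi$ is $\pi^n$.
Juxtaposition denotes concatenation,
and $z\succ x$ means that $z$ is a proper extension of $x$.
For $x$ in $\Pi^{\diamond}$ or $\Omega^{\diamond}$,
the cylinder $\Gamma(x)$ consists of the elements of $\Pi$ or $\Omega$, respectively,
that begin with $x$.
For a set $G$ of such sequences, $\Gamma(G):=\bigcup_{x\in G}\Gamma(x)$.

An event is \emph{analytic} if it is empty
or is the image of a continuous map $\N^{\infty}\to\Pi$
(\cite{kechris}, Section 14.A).

\section{Game-theoretic prequential probability}
\label{sec:game}

A non-negative \emph{farthingale starting at} $x\in\Pi^{\diamond}$
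is a $[0,\infty]$-valued function $V$, defined on $x$ and its extensions,
such that
\begin{equation}\label{eq:farthingale}
  V(z)=(1-p)V(z,p,0)+pV(z,p,1)
\end{equation}
for every $z$ in its domain and every $p\in[0,1]$, with $0\cdot\infty:=0$.
No measurability is required.
We say that $V$ \emph{covers} an event $A$ \emph{from} $x$
if $\limsup_n V(\pi^n)\ge1$ for all $\pi\in A\cap\Gamma(x)$.
The \emph{upper game-theoretic probability} of $A$, given $x$ and unconditionally, is
\[
  \Pg(A\mid x):=\inf\{V(x): V\text{ covers $A$ from $x$}\},
  \qquad
  \Pg(A):=\Pg(A\mid\Lambda).
\]
Three properties are immediate.
\begin{enumerate}
\item[(a)]
  $\Pg(A\mid x)$ is monotone in $A$, is at most $1$,
  and is $0$ if $A\cap\Gamma(x)=\emptyset$.
  (Constants are farthingales.)
\item[(b)]
  $\Pg(A\mid x)$ is countably subadditive in $A$.
  (A sum of covers is a cover of the union.)
\item[(c)]
  If $\Pg(A\mid x)<v\le\infty$, then $A$ has a cover $V$ from $x$ with $V(x)=v$.
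  (Add a constant to a cheaper cover.)
\end{enumerate}

\section{Measure-theoretic prequential probability}
\label{sec:measure}

Any map $\phi:\Omega^{\diamond}\to[0,1]$ is called a \emph{forecasting system}.
It determines the Borel probability measure $\Prob_{\phi}$ on $\Omega$
with $\Prob_{\phi}(\Gamma(u1))=\phi(u)\Prob_{\phi}(\Gamma(u))$
for all $u\in\Omega^{\diamond}$.
It also turns an outcome sequence $\omega=(y_1,y_2,\ldots)$ into the path
\[
  \omega^{\phi}:=(\phi(\Lambda),y_1,\phi(y_1),y_2,\phi(y_1,y_2),y_3,\ldots),
\]
and in the same way turns $u\in\Omega^{\diamond}$ into a situation $u^{\phi}$.
Thus $x\omega^{\phi}$ is the path obtained by starting $\phi$ afresh in situation $x$.
The \emph{upper measure-theoretic probability} of an event $E$ is
\[
  \Pm(E):=\sup_{\phi}\Prob_{\phi}\{\omega:\omega^{\phi}\in E\}.
\]
As in \cite{vovk}, $\Prob_{\phi}$ is read as outer measure on non-Borel sets.

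\section{Main result}
\label{sec:result}

\begin{theorem}[Vovk \cite{vovk}]\label{thm:main}
  If $E\subseteq\Pi$ is analytic, then $\Pg(E)=\Pm(E)$.
\end{theorem}

One half of this is Ville's inequality, applied as in \cite{vovk},
and does not need analyticity.
We include the usual proof.

\begin{theorem}\label{thm:easy}
  Every event $E$ satisfies $\Pg(E)\ge\Pm(E)$.
\end{theorem}

\begin{proof}
  Fix a cover $V$ of $E$ from $\Lambda$, a forecasting system $\phi$, and $b\in(0,1)$.
  Let $T$ be the set of minimal $u\in\Omega^{\diamond}$ with $V(u^{\phi})\ge b$.
  Then $\omega^{\phi}\in E$ implies $\omega\in\Gamma(T)$.
  By (\ref{eq:farthingale}), the function
  $\mu(u):=V(u^{\phi})\Prob_{\phi}(\Gamma(u))$
  satisfies $\mu(u)=\mu(u0)+\mu(u1)$.
  Hence its sum over any finite set of pairwise incomparable sequences
  is at most $\mu(\Lambda)$, and so
  \[
    b\,\Prob_{\phi}(\Gamma(T))\le\sum_{u\in T}\mu(u)\le V(\Lambda).
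  \]
  Let $b\to1$, and take the supremum over $\phi$ and the infimum over $V$.
\end{proof}

\section{Proof of the inequality $\le$ in Theorem \ref{thm:main}}
\label{sec:proof}

We first consider the event that a given set of situations is reached.

\begin{lemma}\label{lem:reach}
  For every $G\subseteq\Pi^{\diamond}$ and $x\in\Pi^{\diamond}$,
  \[
    \Pg(\Gamma(G)\mid x)
    \le
    R(x):=\sup_{\phi}\Prob_{\phi}\{\omega: x\omega^{\phi}\in\Gamma(G)\}.
  \]
\end{lemma}

\begin{proof}
  The sets of $\omega$ in the definition of $R$ are unions of cylinders,
  and so are Borel.
  In a situation $z$, Forecaster may state any $p$
  and then, on seeing the outcome $y$, start any forecasting system $\phi_y$.
  Taking suprema over $\phi_0$ and $\phi_1$ gives
  \[
    R(z)\ge \bar R(z,p):=(1-p)R(z,p,0)+pR(z,p,1).
  \]
  Define $V$ on $x$ and its extensions by
  \[
    V(x):=R(x),
    \qquad
    V(z,p,y):=V(z)+R(z,p,y)-\bar R(z,p).
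  \]
  Then $V$ satisfies (\ref{eq:farthingale}), and $V\ge R\ge0$ by induction.
  Since $R=1$ at the elements of $G$ and at all their extensions,
  $V$ covers $\Gamma(G)$ from $x$.
\end{proof}

Next, an event whose conditional probability stays away from one is null.

\begin{lemma}\label{lem:zero}
  Let $a\in(0,1)$.
  If $\Pg(B\mid z)\le a$ for all $z\succ x$, then $\Pg(B\mid x)=0$.
\end{lemma}

\begin{proof}
  Fix $b\in(a,1)$, and let $V$ cover $B$ from $x$.
  Follow $bV$ until the first situation $z\succ x$ with $bV(z)>a$.
  From there, follow a cover of $B$ from $z$ with initial value $bV(z)$,
  which exists by (c).
  The result is a non-negative farthingale starting at $x$.
  It covers $B$, because on each path in $B\cap\Gamma(x)$
  we have $\limsup bV\ge b>a$, so that the switch takes place.
  Taking the infimum over $V$ gives $\Pg(B\mid x)\le b\,\Pg(B\mid x)$.
  Since $b<1$ and $\Pg(B\mid x)$ is finite, $\Pg(B\mid x)=0$.
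\end{proof}

Together the two lemmas let Forecaster pass from a countable union to one of its pieces.

\begin{lemma}\label{lem:stage}
  Let $A=\bigcup_{k\in\N}A_k$ be any union of events,
  let $\Pg(A\mid x)>c$, and let $a\in(0,1)$.
  There is a forecasting system $\phi$ such that,
  with $\Prob_{\phi}$-probability greater than $c$,
  the path $x\omega^{\phi}$ passes through the set
  \[
    G:=\{z\succ x:\ \Pg(A_k\mid z)>a\text{ for some }k\}.
  \]
\end{lemma}

\begin{proof}
  Put $B_k:=A_k\setminus\Gamma(G)$, and let $z\succ x$.
  If $z\in G$, then $B_k$ misses $\Gamma(z)$ and $\Pg(B_k\mid z)=0$.
  If $z\notin G$, then $\Pg(B_k\mid z)\le\Pg(A_k\mid z)\le a$.
  So $\Pg(B_k\mid x)=0$ by Lemma \ref{lem:zero}.
  Since $A\subseteq\Gamma(G)\cup\bigcup_k B_k$,
  properties (a) and (b) and Lemma \ref{lem:reach} give
  \[
    c<\Pg(A\mid x)\le\Pg(\Gamma(G)\mid x)\le R(x).
    \qedhere
  \]
\end{proof}

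It remains to iterate Lemma \ref{lem:stage}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Theorem \ref{thm:easy} we need only show $\Pg(E)\le\Pm(E)$,
  and we may assume $\Pg(E)>0$.
  Then $E=f(\N^{\infty})$ for a continuous $f$.
  For a finite sequence $s$ of natural numbers, of length $|s|$, put
  \[
    E_s:=\{f(\alpha):\alpha\in\N^{\infty}\text{ begins with }s\},
  \]
  so that $E_{\Lambda}=E$ and $E_s=\bigcup_k E_{sk}$.
  Choose any $c_0,c_1,\ldots\in(0,1)$ with $c_0<\Pg(E)$,
  and call a pair $(x,s)$ \emph{good} if
  \[
    \Pg(E_s\mid x)>c_{|s|}.
  \]
  The pair $(\Lambda,\Lambda)$ is good.
  For each good pair $(x,s)$, Lemma \ref{lem:stage} with $a=c_{|s|+1}$
  provides a forecasting system $\phi_{x,s}$ that, started at $x$,
  has probability greater than $c_{|s|}$ of reaching a situation $z\succ x$
  such that $(z,sk)$ is good for some $k$.

  Forecaster now plays in stages $j=0,1,\ldots$.
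  Stage $j$ begins with a good pair $(x_j,s_j)$,
  where $x_j$ is the current situation and $|s_j|=j$;
  initially $x_0=s_0=\Lambda$.
  He starts $\phi_{x_j,s_j}$ and follows it
  until the first situation $z\succ x_j$ such that $(z,s_jk)$ is good for some $k$.
  He then takes the least such $k$ and begins stage $j+1$ with the pair $(z,s_jk)$.
  If no such $z$ occurs, stage $j$ lasts forever.
  By induction on the rounds, each of his forecasts is a function of the earlier outcomes,
  so these rules define a forecasting system $\phi$.

  Let $D_j\subseteq\Omega$ be the set of outcome sequences on which stage $j$ begins.
  It is the disjoint union of the cylinders $\Gamma(u)$
  over the countably many $u\in\Omega^{\diamond}$ at which stage $j$ begins.
  After such a $u$, and until the stage ends, $\phi$ acts as $\phi_{x_j,s_j}$.
  Therefore
  $\Prob_{\phi}(D_{j+1}\cap\Gamma(u))\ge c_j\Prob_{\phi}(\Gamma(u))$,
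  and summing over $u$ gives $\Prob_{\phi}(D_{j+1})\ge c_j\Prob_{\phi}(D_j)$.
  The sets $D_j$ decrease from $D_0=\Omega$, so
  \begin{equation}\label{eq:product}
    \Prob_{\phi}\Bigl(\bigcap_{j}D_j\Bigr)\ge\prod_{j=0}^{\infty}c_j.
  \end{equation}

  Let $\omega\in\bigcap_j D_j$. We claim that $\omega^{\phi}\in E$.
  The sequences $s_j$ are the initial segments of a single $\alpha\in\N^{\infty}$,
  and $x_j$ is an initial segment of $\omega^{\phi}$ containing at least $j$ rounds.
  As $(x_j,s_j)$ is good, $E_{s_j}$ meets $\Gamma(x_j)$ by (a).
  So there is $\alpha_j\in\N^{\infty}$ such that
  $\alpha_j$ begins with $s_j$ and $f(\alpha_j)$ begins with $x_j$.
  Then $\alpha_j\to\alpha$ and $f(\alpha_j)\to\omega^{\phi}$,
  and the continuity of $f$ gives $\omega^{\phi}=f(\alpha)\in E$.

  By the claim and (\ref{eq:product}), $\Pm(E)\ge\prod_{j}c_j$.
  The $c_j$ can be chosen to make this product
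  as close to $\Pg(E)$ as we like.
\end{proof}

\begin{remark}
  Analyticity is used only to obtain the sets $E_s$ and to prove the last claim.
  The three lemmas hold for arbitrary sets.
  The proof does not even need the measurability of analytic sets,
  since it exhibits a Borel subset $\bigcap_j D_j$
  of $\{\omega:\omega^{\phi}\in E\}$ with the required probability.
\end{remark}

\section{Application to countable outcome spaces}
\label{sec:countable}

It is noted in \cite{vovk} that Theorem \ref{thm:main} extends to finite outcome spaces,
and larger ones are left as an open problem.
Since our proof makes no use of compactness, it covers the countable case as well.

Replace $\{0,1\}$ by a non-empty countable discrete set $Y$.
Let the forecasts be the probability measures $p$ on $Y$,
with the topology of pointwise convergence,
and let forecasting systems take their values among these forecasts.
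Condition (\ref{eq:farthingale}) becomes $V(z)=\sum_{y}p(y)V(z,p,y)$,
and $\Prob_{\phi}$ is defined by
$\Prob_{\phi}(\Gamma(uy))=\phi(u)(y)\,\Prob_{\phi}(\Gamma(u))$.
Theorem \ref{thm:main} then remains true, with two changes in the proof.
In Theorem \ref{thm:easy}, the identity for $\mu$ reads $\mu(u)=\sum_y\mu(uy)$.
In Lemma \ref{lem:reach}, we put $\bar R(z,p):=\sum_y p(y)R(z,p,y)$.
The inequality $R(z)\ge\bar R(z,p)$ is obtained by choosing, for each $y$,
a system $\phi_y$ that comes within $\epsilon$ of the supremum $R(z,p,y)$,
and letting $\epsilon\to0$.

The argument as it stands does not extend to uncountable $Y$.
There the systems $\phi_y$ and $\phi_{x,s}$ would have to be selected measurably,
whereas for countable $Y$ every function of finitely many outcomes is measurable.

\end{document}
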